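\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\M}{{\cal M}}
\newcommand{\N}{{\cal N}}
\newcommand{\F}{{\cal F}}
\newcommand{\bb}{{\cal B}}
\newcommand{\K}{{\cal K}}
\newcommand{\Fr}{{\bf Fr}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\co}{{\mathbb C}}
\newcommand{\id}{{\bf 1}}
\newcommand{\e}{\varepsilon}
\newcommand{\va}{\varphi}
\newcommand{\lm}{\lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\st}[1]{\par\medskip{\bf #1}}
\newcommand{\pf}{\par\smallskip PROOF. }

\begin{document}

\centerline{\bf Banach geometry decides whether}
\centerline{\bf a projective quantum space is free}

\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract}

\medskip
By K\"othe's theorem, projective Banach spaces are free. For quantum (= operator) spaces this is
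false, and we determine when it holds. The answer depends only on the underlying Banach space. A
separable projective quantum space is completely isomorphic to the free one if and only if it fails
Pisier's property $(\alpha)$, and there is a similar criterion for every density. At the other
extreme, a projective quantum space is completely isomorphic to some $l_1(\Lambda)$ if and only if
every operator on $l_2$ that factors through it is a Hilbert--Schmidt operator.

The method also applies to injectivity and to projections that are merely bounded. A complemented
subspace of a von Neumann algebra contains a complemented copy of $\bb(l_2)$ unless its dual has
property $(\alpha)$. This characterizes $\bb(l_2)$ among its retracts, in the `classical' and in
the quantum sense.

\section{Introduction}

One of the first questions about projective objects in a category is whether they are free. For
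Banach spaces the answer is affirmative: every complemented subspace of a space $l_1(\Lambda)$ is
isomorphic to a space of the same form. This is due to K\"othe~\cite{ko}, and to
Pe\l czy\'nski~\cite{pe} in the separable case. Helemskii~\cite{he} proved a metric theorem of this
kind for non-complete spaces. In the same paper, building on the work of Blecher~\cite{bl}, he found
the free quantum spaces. Our subject is the relation between projectivity and freedom for quantum
spaces.

As in~\cite{he}, a \emph{quantum space} is an operator space in the sense of~\cite{er}. All spaces
are complex and, except in Remark 6.4, complete.

\st{Definition 1.1.} A completely bounded operator $\tau:Y\to X$ is \emph{completely open} if it
induces a complete isomorphism of $Y/\ker\tau$ onto $X$. A quantum space $E$ is (topologically)
\emph{projective} if every completely bounded operator $E\to X$ has a completely bounded lifting
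across every such $\tau$.

\medskip
Let $\N_n=M_n^*$ be the trace class on $\co^n$. Put
$$
\N_\infty:=\N_1\oplus_1\N_2\oplus_1\cdots,
$$
and let $\Fr(\Lambda)$ be the $\oplus_1$-sum of copies of $\N_\infty$ indexed by a set $\Lambda$.
These are the \emph{free} quantum spaces. Up to complete isomorphism, projective spaces are exactly
their completely complemented subspaces~\cite{he,sh}. In particular, the metrically and the
extremely projective spaces of~\cite{bl,he} are projective. So are the classical free spaces
$l_1(\Lambda)$, with the quantum norm of a $\oplus_1$-sum of copies of $\co$. Further examples are
the $\oplus_1$-sum ${\cal R}$ of all finite-dimensional row spaces, its column counterpart
${\cal C}$, and ${\cal R}\oplus{\cal C}$. These three are not free in either sense.

We shall recognize the two kinds of free spaces by means of two old notions of Banach space theory.
Throughout, $\E$ denotes expectation, and $\e_i,\e'_j,\dots$ are independent random signs.

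\st{Definition 1.2} (cf.~\cite{ja}). A Banach space $E$ is a \emph{Hilbert--Schmidt space}, with
constant $K$, if $\|ba\|_{HS}\le K\|a\|\|b\|$ for all bounded operators $a:l_2\to E$ and
$b:E\to l_2$.

\st{Definition 1.3} (Pisier~\cite{pi}). A Banach space $E$ has \emph{property $(\alpha)$} if there
is a constant $C$ such that
$$
\E\Big\|\sum_{i,j}\theta_{ij}\e_i\e'_jf_{ij}\Big\|\le C\,\E\Big\|\sum_{i,j}\e_i\e'_jf_{ij}\Big\|
$$
for all finite families $f_{ij}\in E$ and all scalars with $|\theta_{ij}|\le1$.

\medskip
By Grothendieck's theorem, $l_1(\Lambda)$ and $C_0(\Omega)$ are Hilbert--Schmidt spaces. By local
reflexivity, the dual of a Hilbert--Schmidt space is again such a space. Property $(\alpha)$ holds
in Banach lattices of finite cotype, and it passes to subspaces and to finite direct sums. It fails
in $\N_\infty$: for the matrix units of $\N_n$ and the Fourier matrix $(\theta_{ij})$, the two
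expectations equal $n^{3/2}$ and $n$.

Our first aim is the following theorem.

\st{Theorem 1.4.} {\it Let $E$ be a projective quantum space.

(i) $E$ is completely isomorphic to some $l_1(\Lambda)$ if and only if it is a Hilbert--Schmidt
space.

(ii) If $E$ is separable, it is completely isomorphic to $\N_\infty$ if and only if it fails
property $(\alpha)$.

(iii) If $E$ has uncountable density $\kappa$, it is completely isomorphic to $\Fr(\kappa)$ if and
only if $E/E_0$ fails property $(\alpha)$ for every closed subspace $E_0$ of density less than
$\kappa$.

Consequently, a projective quantum space that is isomorphic to $l_1(\Lambda)$ or to $\Fr(\Lambda)$
as a Banach space is completely isomorphic to it.}

\medskip
Parts (ii) and (iii) have `classical' counterparts, for subspaces of $\Fr(\Lambda)$ complemented by
a bounded projection (Theorem 5.3). Our second aim is a theorem of the same kind on the injective
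side.

\st{Theorem 1.5.} {\it Let $X$ be a complemented subspace of a von Neumann algebra. Then exactly
one of the following holds: $X^*$ has property $(\alpha)$, or $X$ has a complemented subspace
isomorphic to $\bb(l_2)$. If $X$ is completely complemented, then in the second case the subspace
can be chosen completely complemented and completely isomorphic to $\bb(l_2)$.}

\medskip
Let us compare this with earlier work. The ranges of completely \emph{contractive} projections in
the trace class are known; see Ng and Ozawa~\cite{no} and Le Merdy, Ricard and Roydor~\cite{lrr}.
They come from ternary rings of operators. For projections of larger norm no such algebraic
structure is available. Arazy and Lindenstrauss~\cite{al} asked for a classification of the
complemented subspaces of Schatten classes (see also~\cite{sc}), and Rosenthal~\cite{ro} posed the
quantum version for the compact operators. The closest results that we know are Blower's theorem
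that $\bb(l_2)$ is primary~\cite{blo}, and the theorems of Arazy~\cite{ar}, Raynaud and
Xu~\cite{rx}, and Huang, Sukochev and Yu~\cite{hsy} on subspaces that contain Schatten classes.
These start from a decomposition of the whole space or from given copies of Schatten classes. Here
the matrix algebras have to be produced from the failure of an inequality. We do not obtain a list
of \emph{all} projective quantum spaces; Remark 6.3 says what is left.

In Section 2 we prove Theorem 1.4(i). In Section 3 we derive property $(\alpha)$ from a matrix
inequality, and in Section 4 we show that the failure of this inequality yields matrix algebras. In
Sections 5 and 6 these algebras are assembled into free spaces and into $\bb(l_2)$, respectively.

\section{Projective Hilbert--Schmidt spaces are $l_1$}

From now on, $\M\subseteq\bb(H)$ is a von Neumann algebra. Operators on $\M$ are applied to
matrices and to families entrywise. For $x=(x_{ij})\in M_k(\M)$ put
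$$
\|x\|_{\min}:=\sup|\la x(\beta\otimes\xi),\alpha\otimes\zeta\ra|
=\sup\Big\|\sum_{i,j}\bar\alpha_i\beta_jx_{ij}\Big\|,
$$
where $\alpha,\beta\in\co^k$ and $\xi,\zeta\in H$ are unit vectors. This is the minimal quantum
norm of the Banach space $\M$. Clearly $\|Tx\|_{\min}\le\|T\|\|x\|_{\min}$ for every bounded
operator $T$.

\st{Proposition 2.1.} {\it Let $X$ be the range of a projection $P$ on $\M$ with
$\|P\|_{cb}\le\lm$. If $X$ is a Hilbert--Schmidt space with constant $K$, then
$\|x\|\le4\lm^2K^2\|x\|_{\min}$ for all $k$ and all $x\in M_k(X)$.}

\pf Take $x\in M_k(X)$ and unit vectors $\alpha,\beta,\xi,\zeta$. The operator $a:\co^k\to X$ that
sends the $i$-th basis vector to $\sum_j\beta_jx_{ij}$ has norm at most $\|x\|_{\min}$. Composing it
with $b:y\mapsto y\xi$, we get $\|x(\beta\otimes\xi)\|=\|ba\|_{HS}\le K\|x\|_{\min}$. The operator
$y\mapsto y^*\zeta$, with values in the conjugate Hilbert space, gives in the same way
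$\|x^*(\alpha\otimes\zeta)\|\le K\|x\|_{\min}$. Hence
$$
\|xmx\|_{\min}\le K^2\|m\|\,\|x\|_{\min}^2\qquad\text{for all }m\in M_k(\M).\eqno(2.1)
$$

Fix $k$, and let $\gamma$ be the infimum of $\|x\|_{\min}$ over the unit sphere of $M_k(X)$. We
have $\gamma\ge1/k>0$. Take $x$ on this sphere, with polar decomposition $x=w|x|$. Let $e$ be the
spectral projection of $|x|$ for the interval $(1/(2\lm),1]$. Then $xe=xmx$, where
$m=|x|^{-1}ew^*$ has norm at most $2\lm$. Since $Px=x$ and $\|x-xe\|\le1/(2\lm)$, the matrix
$P(xe)\in M_k(X)$ has norm at least $1/2$. By (2.1),
$$
\gamma/2\le\|P(xe)\|_{\min}\le2\lm^2K^2\|x\|_{\min}^2 .
$$
Taking the infimum over $x$, we obtain $\gamma\le4\lm^2K^2\gamma^2$. It remains to divide by
$\gamma$. $\Box$

\medskip
PROOF OF THEOREM 1.4(i). The `only if' part is Grothendieck's theorem. Let $E$ be a projective
Hilbert--Schmidt space. The dual of a free quantum space is a product of matrix algebras. Therefore
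$E^*$ is completely isomorphic to a completely complemented subspace of a von Neumann algebra, and
by Proposition 2.1 its quantum norm is equivalent to the minimal one. Thus every bounded operator
from a quantum space into $E^*$ is completely bounded. Passing to adjoints, we see that the same is
true of every bounded operator from $E$ into a quantum space.

Choose a quotient map of Banach spaces $\tau:l_1(\Gamma)\to E$. By what was just said, $\tau^*$ is
a complete isomorphism of $E^*$ onto $(\ker\tau)^\perp$. Hence $\tau$ is completely open, and the
identity of $E$ lifts across it. So $E$ is isomorphic to a complemented subspace of $l_1(\Gamma)$
and, by K\"othe's theorem, to some $l_1(\Lambda)$. Both this isomorphism and its inverse are
automatically completely bounded. $\Box$

\medskip
Applying Proposition 2.1 to biduals, we also get

\st{Corollary 2.2.} {\it If a completely complemented subspace of a $C^*$-algebra is isomorphic to
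$C_0(\Omega)$, for instance to $c_0$ or to $l_\infty$, then it is completely isomorphic to it.}

\section{Property $(\alpha)$ and a matrix inequality}

For a finite family $x=(x_\nu)$ of elements of $\M$, or of rectangular matrices over $\M$ of a
common size, put
$$
\rho(x):=\max\Big\{\Big\|\sum_\nu x_\nu^*x_\nu\Big\|,\ \Big\|\sum_\nu x_\nu x_\nu^*\Big\|\Big\}^{1/2}.
$$
For $x\in M_k(\M)$, the symbol $\rho(x)$ refers to the family of its $k^2$ entries. We write
$x^\top:=(x_{ji})$, so that $\rho(x^\top)=\rho(x)$, and
$$
N(x):=\max\{\rho(x),\|x\|,\|x^\top\|\}.
$$

Let $G$ be an operator-valued function of finitely many signs. We denote by $\widehat G$ either the
family of its \emph{single} coefficients $\E\e_\nu G$ or the matrix of its \emph{double}
coefficients $\E\e_i\e'_jG$. In both cases Bessel's inequality gives
$$
\rho(\widehat G)^2\le\max\{\|\E G^*G\|,\|\E GG^*\|\}\le\|G\|_\infty^2.\eqno(3.1)
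$$
For double coefficients we also have
$$
\|\widehat G\|\le\|G\|_\infty,\eqno(3.2)
$$
since $\la\widehat G\xi,\zeta\ra=\E\la G\sum_j\e'_j\xi_j,\sum_i\e_i\zeta_i\ra$ for
$\xi,\zeta\in H^k$.

The first part of the next lemma is the dual form of the Khintchine inequality of Lust-Piquard and
Pisier~\cite{lp}. The second is related to its version for multiple sums, due to Haagerup and
Pisier~\cite{hp}. We prove both by the truncation method, cf.~\cite{hm}.

\st{Lemma 3.1.} {\it (i) Every finite family $x$ is the family of single coefficients of a function
$G$ with $\|G\|_\infty\le2\rho(x)$. Consequently, $\rho(Tx)\le2\|T\|\rho(x)$ for every family in
$\M$ and every bounded operator $T$ on $\M$.

(ii) For every $x\in M_k(\M)$ and $\sigma>0$ there is a function $G$ with $\|G\|_\infty\le\sigma$
whose double coefficients satisfy $\rho(x-\widehat G)\le N(x)\rho(x)/\sigma$.}

\pf For vectors $h_{il}$ in a Hilbert space we have
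$$
\E\Big\|\sum_{i,l}\e_i\e_lh_{il}\Big\|^2\le\Big\|\sum_ih_{ii}\Big\|^2+2\sum_{i,l}\|h_{il}\|^2.\eqno(3.3)
$$
Let $\xi$ be a unit vector. In case (i) put $S:=\sum\e_\nu x_\nu$. Then (3.3) gives
$\E\|S^*S\xi\|^2\le3\rho(x)^4$. In case (ii) put $S:=\sum\e_i\e'_jx_{ij}$. Using (3.3) twice, we get
\begin{align*}
\E\|S^*S\xi\|^2\le{}&\Big\|\sum_{i,j}x_{ij}^*x_{ij}\xi\Big\|^2
+2\sum_{j,m}\Big\|\sum_ix_{ij}^*x_{im}\xi\Big\|^2\\
&+2\sum_{i,l}\Big\|\sum_jx_{ij}^*x_{lj}\xi\Big\|^2+4\sum_{i,j,l,m}\|x_{ij}^*x_{lm}\xi\|^2\\
\le{}&\big(\rho(x)^2+2\|x\|^2+2\|x^\top\|^2+4\rho(x)^2\big)\rho(x)^2\le9N(x)^2\rho(x)^2 .
\end{align*}
Replacing the entries by their adjoints, we obtain the same bounds for $SS^*$.

Write $S=w|S|$ and put $G:=w\min(|S|,\sigma)$. Since $s-\sigma\le s^2/(4\sigma)$ for all $s\ge0$,
we have $(S-G)^*(S-G)\le(S^*S)^2/(4\sigma)^2$, and similarly for $(S-G)(S-G)^*$. By (3.1), this
proves (ii). In case (i) take $\sigma=\rho(x)$. Then $\rho(x-\widehat G)\le\rho(x)/2$. We repeat the
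procedure with $x-\widehat G$, and so on, and add the resulting functions. The last assertion of (i)
follows from (3.1), applied to $TG$. $\Box$

\st{Proposition 3.2.} {\it Let $X$ be the range of a bounded projection $P$ on $\M$. Suppose that,
for some $K\ge1$,
$$
\|x\|\le K\rho(x)\qquad\text{for all $k$ and all }x\in M_k(X).\eqno(3.4)
$$
Then $X^*$ has property $(\alpha)$.}

\pf Let $\lm\ge\|P\|$ and $x\in M_k(X)$. Applying (3.4) to $x$ and to $x^\top$, we get
$N(x)\le K\rho(x)$. Take $G$ from Lemma 3.1(ii) with $\sigma=4\lm K\rho(x)$. By Lemma 3.1(i),
$$
\rho(x-\widehat{PG})=\rho\big(P(x-\widehat G)\big)\le2\lm\,\rho(x-\widehat G)\le\rho(x)/2 .
$$
The remainder lies again in $M_k(X)$, so we can iterate. This gives an $X$-valued function $G_x$
with double coefficients $x$ and with $\|G_x\|_\infty\le8\lm^2K\rho(x)$.

Now take $f_{ij}\in X^*$, scalars $|\theta_{ij}|\le1$ and an $X$-valued function $F$ with
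$\|F\|_\infty\le1$. Put $x_{ij}:=\theta_{ij}\widehat F_{ij}$. Then $\rho(x)\le1$ by (3.1), and
$$
\Big|\E\sum\theta_{ij}\e_i\e'_jf_{ij}(F)\Big|=\Big|\sum f_{ij}(x_{ij})\Big|
=\Big|\E\sum\e_i\e'_jf_{ij}(G_x)\Big|\le8\lm^2K\,\E\Big\|\sum\e_i\e'_jf_{ij}\Big\|.
$$
It remains to take the supremum over $F$. $\Box$

\section{Matrix algebras in complemented subspaces}

In the rest of the paper we treat two settings at once. In the \emph{classical} setting a
\emph{morphism} is a bounded operator, and $\tn{T}:=\|T\|$. In the \emph{quantum} setting it is a
completely bounded operator, and $\tn{T}:=\|T\|_{cb}$. The words `retract' and `isomorphic' refer
to the chosen setting.

Call an operator $u:M_r\to\M$ \emph{elementary} if it is given in the form
$$
u(z)=\sum_{s,t=1}^rz_{st}a_sb_t^*,
$$
where $a_s,b_t$ are rows over $\M$ of a common finite length, and the elements
$p(u):=\sum a_sa_s^*$ and $q(u):=\sum b_tb_t^*$ are at most $1$. Such an operator is completely
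contractive. For an operator $S$ on $M_r$, its trace is $\tr S=\sum_{s,t}S(e_{st})_{st}$, where
$e_{st}$ are the matrix units. Thus the identity has trace $r^2$.

The following proposition is the main step of the paper.

\st{Proposition 4.1.} {\it Let $X$ be the range of a projection $P$ on $\M$ with $\tn{P}\le\lm$,
and suppose that $X^*$ fails property $(\alpha)$. Then for every $r$ there are an elementary
operator $u:M_r\to\M$ and a morphism $h:\M\to M_r$ such that
$$
h=hP,\qquad\tn{h}\le\lm,\qquad|\tr(hu)|\ge r^2/40 .
$$
If $P$ is weak$^*$ continuous, then so is $h$.}

\pf Let $K_k$ be the best constant in (3.4) for a fixed $k$. It is at most $k$, and by Proposition
3.2 the sequence $K_k$ is unbounded. Put $\delta:=1/(400\lm^2)$. Choose $k$, and a matrix
$x\in M_k(X)$ for which $\|x\|/\rho(x)\ge K_k/2$. After transposing it if necessary, and
normalizing, we have
$$
\|x^\top\|\le\|x\|=1,\qquad\eta:=\rho(x)\le2/K_k .
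$$
We take $k$ so that
$$
\eta\le\delta/2,\qquad r\eta^2\le\delta^2,\qquad200r^2\lm^2\eta^2\le1.\eqno(4.1)
$$

{\bf Step 1. Cutting off small singular values.} Let $e$ be the spectral projection of $|x|$ for
$(\delta,1]$, and put $z:=xe$. Denote by $a_i$ the rows of $xe$ and by $b_j$ the rows of $e$. We
have $zz^*\le xx^*$, $z^*z\le x^*x$ and $e\le\delta^{-2}x^*x$. Summing the diagonal entries in these
inequalities, we obtain
$$
z_{ij}=a_ib_j^*,\qquad\rho(z)\le\eta,\qquad\sum a_ia_i^*\le\eta^2,\qquad
\sum b_jb_j^*\le\eta^2/\delta^2.\eqno(4.2)
$$
Besides,
$$
\sum a_i^*a_i=z^*z\le1,\qquad\sum b_j^*b_j=e\le1.\eqno(4.3)
$$
For $\xi,\zeta\in H^k$ we have $\la z^\top\xi,\zeta\ra=\sum_{i,j}\la b_i^*\xi_j,a_j^*\zeta_i\ra$.
By (4.2) and the Cauchy--Schwarz inequality, $\|z^\top\|\le\eta^2/\delta\le\delta$.

Let $\tilde z$ be obtained in the same way from $x^\top$. It has all the properties just listed. We
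claim that
$$
\|Pz\|\ge1/4\qquad\text{or}\qquad\|(P\tilde z)^\top\|\ge1/4,\eqno(4.4)
$$
and that in the quantum setting the first inequality holds. The latter is immediate:
$\|x-Pz\|=\|P(x-z)\|\le\lm\delta$.

In the classical setting put $y:=x-z-\tilde z^\top$. Then $\rho(y)\le3\eta$,
$\|y\|\le\|x-z\|+\|\tilde z^\top\|\le2\delta$, and
$\|y^\top\|\le\|x^\top-\tilde z\|+\|z^\top\|\le2\delta$. Thus $N(y)\le2\delta$. Lemma 3.1(ii) gives
a function $G$ with $\|G\|_\infty\le1/(4\lm)$ and $\rho(y-\widehat G)\le24\lm\delta\eta$. By (3.2),
the definition of $K_k$ and Lemma 3.1(i),
$$
\|Py\|\le\|\widehat{PG}\|+K_k\,\rho\big(P(y-\widehat G)\big)
\le\frac14+48\lm^2\delta K_k\eta\le\frac14+96\lm^2\delta\le\frac12 .
$$
Since $x=Pz+(P\tilde z)^\top+Py$ has norm $1$, this proves (4.4).

Suppose first that $w:=Pz$ has norm at least $1/4$.

\smallskip
{\bf Step 2. Almost orthonormal vectors.} Take a unit vector $\xi=(\xi_j)\in H^k$ in the spectral
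subspace of $|w|$ for $(1/5,\infty)$, and put $\zeta=(\zeta_i):=w\xi/\|w\xi\|$. Then $\zeta$ lies in
the corresponding spectral subspace of $|w^*|$, and $\la w\xi,\zeta\ra>1/5$.

The orthogonal projection onto $\co\xi$ is dominated by $25w^*w$. Summing the diagonal entries, we
see that the operator $d:=\sum_j\la\,\cdot\,,\xi_j\ra\xi_j$ on $H$ satisfies $d\le25\rho(w)^2$. By
Lemma 3.1(i), $\rho(w)\le2\lm\eta$. As $d$ has trace $1$, it follows that
$$
\sum_{j,l}|\la\xi_j,\xi_l\ra|^2=\tr d^2\le100\lm^2\eta^2.\eqno(4.5)
$$
The same holds for the vectors $\zeta_i$.

Take independent signs $\e_{si},\e'_{tj}$, where $s,t\le r$ and $i,j\le k$, and put
$$
\zeta^s:=\sum_i\e_{si}\zeta_i,\qquad\xi^t:=\sum_j\e'_{tj}\xi_j .
$$
Let $Z,\Xi:\co^r\to H$ be the operators with these columns. By (4.5), every entry of
$\Xi^*\Xi-1$ has second moment at most $200\lm^2\eta^2$. By (4.1),
$\E\|\Xi^*\Xi-1\|_{HS}^2\le1$, and hence $\E\|\Xi\|^2\le2$. Likewise $\E\|Z\|^2\le2$. So the random
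weak$^*$ continuous operator
$$
v:\M\to M_r,\qquad v(y):=Z^*y\,\Xi=\big(\la y\xi^t,\zeta^s\ra\big)_{s,t},
$$
satisfies $\E\tn{v}\le2$.

\smallskip
{\bf Step 3. The elementary operator.} For each pair $(s,i)$ consider the row of length $rk$ that
has $a_i$ in its $s$-th block of length $k$ and zeros elsewhere. By (4.1)--(4.3), this family has
$\rho\le1$. Lemma 3.1(i) gives a row $A=(A_1,\dots,A_r)$, depending on the signs $\e_{si}$, such
that $\|A\|\le2$ and $\E\e_{si}A_s=a_i$. In the same way we get $B=(B_1,\dots,B_r)$, depending on
the signs $\e'_{tj}$, with $\|B\|\le2$ and $\E\e'_{tj}B_t=b_j$. The random operator $u$ defined by
$u(e_{st}):=\frac14A_sB_t^*$ is elementary. The two systems of signs are independent, so
$$
\E\tr(vPu)=\frac14\sum_{s,t}\E\la P(A_sB_t^*)\xi^t,\zeta^s\ra
=\frac{r^2}4\sum_{i,j}\la P(a_ib_j^*)\xi_j,\zeta_i\ra=\frac{r^2}4\la w\xi,\zeta\ra>\frac{r^2}{20}.
$$
Since $\E\tn{v}\le2$, there is a choice of signs for which $|\tr(vPu)|>r^2\tn{v}/40$. For this
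choice put $h:=vP/\tn{v}$.

\smallskip
{\bf The end of the proof.} It remains to consider the second case of (4.4), in the classical
setting. Now $a_i,b_j$ denote the rows associated with $\tilde z$, and $w:=(P\tilde z)^\top$. Choose
$\xi,\zeta$ as in Step 2. Then $\la w\xi,\zeta\ra=\sum_{i,j}\la P(a_ib_j^*)\xi_i,\zeta_j\ra$. Put
$$
\xi^s:=\sum_i\e_{si}\xi_i,\qquad\zeta^t:=\sum_j\e'_{tj}\zeta_j,\qquad
v(y):=\big(\la y\xi^s,\zeta^t\ra\big)_{s,t}=(Z^*y\,\Xi)^\top .
$$
Transposition is an isometry of $M_r$, so again $\E\|v\|\le2$. Step 3 applies without change.
$\Box$

\medskip
A random compression turns a large trace into an exact factorization of the identity.

\st{Lemma 4.2.} {\it Given $n,d\in{\mathbb N}$, $\lm\ge1$ and $\e>0$, the following holds for all
sufficiently large $r$. Let $u:M_r\to\M$ be elementary, let $h:\M\to M_r$ satisfy $\tn{h}\le\lm$ and
$|\tr(hu)|\ge r^2/80$, and let $y_1,\dots,y_d$ lie in the unit ball of $\M$. Then there are an
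elementary operator $u':M_n\to\M$ and an operator $h':\M\to M_n$, which is the composition of $h$
with a linear map, such that
$$
h'u'=\id,\quad\tn{h'}\le1600\lm,\quad\max_\nu\|h'(y_\nu)\|\le\e,\quad p(u')\le p(u),\quad
q(u')\le q(u).
$$}

\pf Put $\theta:=\tr(hu)/r^2$. Let $\alpha,\beta$ be $r\times n$ matrices whose $2n$ columns
$\alpha_i,\beta_j$ are independent and uniformly distributed on the unit sphere of $\co^r$. The
random variables
$$
\alpha_m^*\,hu(\alpha_i\beta_j^*)\,\beta_l,\qquad\alpha_m^*h(y_\nu)\beta_l,\qquad
\alpha_m^*\alpha_i,\qquad\beta_l^*\beta_j
$$
have expectations $\theta\delta_{im}\delta_{jl}$, $0$, $\delta_{im}$ and $\delta_{jl}$,
respectively. Each depends on at most four columns, and is Lipschitz in each column with constant at
most $2\lm$. By the Poincar\'e inequality on a product of spheres, their variances are
$O(\lm^2/r)$, with an absolute implied constant. Their number does not depend on $r$. Hence, for
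large $r$, we can fix $\alpha,\beta$ so that all these variables are as close to their expectations
as we wish. In particular, we can assume that $\|\alpha\|,\|\beta\|\le2$.

Put $u'(z):=\frac14u(\alpha z\beta^*)$ and $h_0(y):=\alpha^*h(y)\beta$. The operator $u'$ is given
by the rows $\frac12\sum_s\alpha_{si}a_s$ and $\frac12\sum_t\beta_{tj}b_t$. Therefore
$p(u')\le p(u)$ and $q(u')\le q(u)$. Further, $\tn{h_0}\le4\lm$, the matrices $h_0(y_\nu)$ are as
small as we wish, and $h_0u'$ is as close as we wish to $\frac\theta4\id$. Since
$|\theta|\ge1/80$, we can assume that $\|(h_0u')^{-1}\|_{cb}\le400$. Put $h':=(h_0u')^{-1}h_0$.
$\Box$

\section{Freedom and the failure of property $(\alpha)$}

In this section $\F$ is a $\oplus_1$-sum of spaces of the form $\N_n$, indexed by a set $I$. For
$J\subseteq I$ we denote by $\F_J$ the corresponding part of the sum and by $\pi_J$ the natural
projection onto it. We fix a projection $Q$ on $\F$ with $\tn{Q}\le\lm$ and denote its range by $E$.

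We use two standard facts, valid in both settings. First, the norm $\tn{\cdot}$ of an operator
defined on a $\oplus_1$-sum is the supremum of the norms of its restrictions to the summands. The
second is Pe\l czy\'nski's \emph{decomposition principle}~\cite{pe}. Suppose that $Z$ is isomorphic
to the $l_1$-, $c_0$- or $l_\infty$-sum of a sequence of copies of itself. If $Y$ and $Z$ are
retracts of each other, then they are isomorphic.

A \emph{$C$-pair of order $n$} consists of morphisms $\va:\N_n\to E$ and $\psi:\F\to\N_n$ such that
$\psi\va=\id$, $\tn{\va}\le C$ and $\tn{\psi}\le1$.

\st{Lemma 5.1.} {\it Suppose that $E$ fails property $(\alpha)$. Then for every $n$, every $\e>0$
and every finite $J\subseteq I$ there is a $1600\lm$-pair of order $n$ with $\tn{\pi_J\va}\le\e$.}

\pf Put $\M:=\F^*$ and $P:=Q^*$. The range $X$ of $P$ is isomorphic to $E^*$. So $X^*$ contains a
copy of $E$ and fails property $(\alpha)$. Apply Proposition 4.1 and then Lemma 4.2, taking as
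$y_\nu$ the matrix units of the summands of $\M$ indexed by $J$. We can make the restriction of $h'$
to the sum of these summands as small as we wish. The operator $h'$ is weak$^*$ continuous and
$h'=h'P$. Hence $h'=\va^*$ for some $\va:\N_n\to E$. Let $\psi$ be the restriction of $(u')^*$ to
$\F$. $\Box$

\st{Lemma 5.2.} {\it Let $\kappa$ be an infinite cardinal and $C$ a constant. Suppose that for
every $n$, every $\e>0$ and every $J\subseteq I$ with $|J|<\kappa$ there is a $C$-pair of order $n$
with $\tn{\pi_J\va}\le\e$. Then $\Fr(\kappa)$ is a retract of $E$.}

\pf Write $\Fr(\kappa)=\oplus_1\{\N_{n(\nu)};\ \nu<\kappa\}$ and put $\e:=1/(6\lm)$. We choose, by
transfinite induction, $C$-pairs $(\va_\nu,\psi_\nu)$ of order $n(\nu)$ and pairwise disjoint finite
sets $J_\nu\subseteq I$ such that
$$
\tn{\va_\nu-\pi_{J_\nu}\va_\nu}\le\e .
$$
At step $\nu$, the union $J$ of the earlier sets has cardinality less than $\kappa$. Take a pair
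with $\tn{\pi_J\va_\nu}\le\e/2$. Since $\N_{n(\nu)}$ is finite-dimensional, a sufficiently large
finite set $J_\nu\subseteq I\setminus J$ will do.

Let $\Phi:\Fr(\kappa)\to\F$ act as $\pi_{J_\nu}\va_\nu$ on the $\nu$-th summand. Let
$\Psi:\F\to\Fr(\kappa)$ take $f$ to the family $(\psi_\nu\pi_{J_\nu}f)$. Then $\tn{\Phi}\le C$, and
$\tn{\Psi}\le1$ because the sets $J_\nu$ are disjoint. Restricting to summands, and using
$Q\va_\nu=\va_\nu$, we get
$$
\tn{\Psi\Phi-\id}\le\e,\qquad\tn{Q\Phi-\Phi}\le(\lm+1)\e .
$$
Hence $\tn{\Psi Q\Phi-\id}\le(\lm+2)\e\le1/2$. So $\Psi Q\Phi$ is invertible, and it factors through
$E$. $\Box$

\medskip
In the quantum setting, the next theorem gives parts (ii) and (iii) of Theorem 1.4.

\st{Theorem 5.3.} {\it In either setting, let $E$ be a retract of some $\Fr(\Lambda)$.

(i) If $E$ is separable, it is isomorphic to $\N_\infty$ if and only if it fails property
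$(\alpha)$.

(ii) If $E$ has uncountable density $\kappa$, it is isomorphic to $\Fr(\kappa)$ if and only if
$E/E_0$ fails property $(\alpha)$ for every closed subspace $E_0$ of density less than $\kappa$.}

\pf We know that $\N_\infty$ fails property $(\alpha)$. For uncountable $\kappa$, a subspace of
$\Fr(\kappa)$ of smaller density lies in the sum of fewer than $\kappa$ copies of $\N_\infty$. So
the quotient by it contains $\N_\infty$. This proves the `only if' parts.

For the `if' parts, put $\kappa:=\aleph_0$ in case (i). Every vector of $\Fr(\Lambda)$ has countable
support, so we can assume that $E$ is the range of a projection $Q$ on $\F=\Fr(\kappa)$. By the
decomposition principle, $E$ is isomorphic to $\Fr(\kappa)$ as soon as the hypothesis of Lemma 5.2
holds.

In case (i) this hypothesis is given by Lemma 5.1. Thus $E$ is isomorphic to $\Fr(\aleph_0)$, and
so, in particular, is $\N_\infty$.

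In case (ii) we first show that, for $|J|<\kappa$, there is a $1600\lm^2$-pair of any given order
such that $\psi$ vanishes on $\F_J$. We can enlarge $J$ to a set of cardinality
$\max\{|J|,\aleph_0\}$ so that $Q(\F_J)\subseteq\F_J$. Put $\pi:=\pi_{I\setminus J}$. Then
$\pi Q=\pi Q\pi$, and so $\pi Q$ is a projection. Its range $\pi(E)$ is isomorphic, as a Banach
space, to $E/(E\cap\F_J)$, and therefore fails property $(\alpha)$. Lemma 5.1 gives a pair
$(\va',\psi')$ for $\pi(E)$. The pair $(Q\va',\psi'\pi)$ is as required.

Now fix $n$, $\e$ and $J$ with $|J|<\kappa$; we can assume that $J$ is infinite. By the previous
paragraph and transfinite induction, there are $1600\lm^2$-pairs $(\va_\nu,\psi_\nu)$ of order $n$,
indexed by $\nu<|J|^+$, such that $\psi_\nu\va_\mu=0$ for $\mu<\nu$. Indeed, the ranges of the
operators $\va_\mu$, $\mu<\nu$, are supported on at most $|J|$ indices. The space of operators
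$\N_n\to\F_J$ has density $|J|$. Hence $\tn{\pi_J(\va_\nu-\va_\mu)}\le\e$ for some $\mu<\nu$. Then
$(\va_\nu-\va_\mu,\psi_\nu)$ is a $3200\lm^2$-pair of the kind required in Lemma 5.2. $\Box$

\medskip
The same construction applies to the $c_0$-sum $\K_0$ of the algebras $M_n$, $n=1,2,\dots$, one of
the basic spaces in Rosenthal's problem~\cite{ro}.

\st{Corollary 5.4.} {\it In either setting, a retract $Y$ of $\K_0$ is isomorphic to $\K_0$ if and
only if $Y^*$ fails property $(\alpha)$.}

\pf The `only if' part is clear, since $\K_0^*=\N_\infty$. Conversely, let $Q$ be the adjoint of a
projection onto $Y$, and apply Lemmas 5.1 and 5.2 with $\kappa=\aleph_0$. The operators $\Phi$ and
$\Psi$ are block diagonal with finite-dimensional blocks. So they are adjoints of morphisms between
$\K_0$ and $c_0(\K_0)$. Since $\tn{\Psi Q\Phi-\id}\le1/2$, the space $c_0(\K_0)$ is a retract of
$Y$. By the decomposition principle $Y$ is isomorphic to $c_0(\K_0)$, and so, in particular, is
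$\K_0$. $\Box$

\section{Retracts of von Neumann algebras. Concluding remarks}

For Theorem 1.5 we have neither central summands nor weak$^*$ continuity of $P$ at our disposal.
Instead of separating the copies of $M_n$ by their supports, we arrange that the sums of the
elements $p(u)$ and $q(u)$ stay bounded.

\medskip
PROOF OF THEOREM 1.5. If $\bb(l_2)$ is a retract of $X$, then $X^*$ contains a copy of $\N_\infty$
and fails property $(\alpha)$. Conversely, suppose that $X^*$ fails property $(\alpha)$. Let $P$ be
a projection of $\M$ onto $X$ with $\tn{P}\le\lm$. For every $r$ take $u_r,h_r$ from Proposition
4.1.

If $f$ is a bounded functional on $\M$, there are states $\omega',\omega''$ such that
$$
|f(y)|\le\|f\|\,\omega'(yy^*)^{1/2},\qquad|f(y)|\le\|f\|\,\omega''(y^*y)^{1/2}\qquad(y\in\M).
$$
Let $\omega_r$ be the arithmetic mean of the $2r^2$ states so associated with the matrix entries of
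$h_r$. Suppose that $g\in\M$, $0\le g\le1$, and put $c:=(1-g)^{1/2}$. We have $(1-c)^2\le g$ and
$y-cyc=(1-c)y+cy(1-c)$. Therefore, for $\|y\|\le1$,
$$
|f(y-cyc)|\le\|f\|\big(\omega'(g)^{1/2}+\omega''(g)^{1/2}\big).
$$
The operator $u_r^g:z\mapsto cu_r(z)c$ is elementary, with $p(u_r^g),q(u_r^g)\le1-g$. By the
concavity of the square root,
$$
|\tr(h_ru_r)-\tr(h_ru_r^g)|\le2\lm r^2\omega_r(g)^{1/2}.\eqno(6.1)
$$
Let $\omega$ be a weak$^*$ cluster point of the sequence $\omega_r$, and put
$\e_0:=(160\lm)^{-2}$.

We construct by induction elementary operators $u^n:M_n\to\M$ and morphisms $h^n:\M\to M_n$ with
the following properties.

\smallskip
(a) $h^nu^n=\id$, $h^n=h^nP$ and $\tn{h^n}\le1600\lm$.

(b) The element $g_n:=\frac12\sum_{m\le n}\big(p(u^m)+q(u^m)\big)$ satisfies $g_n\le1$ and
$\omega(g_n)<\e_0$.

(c) The operator $(z_m)_{m<n}\mapsto h^n\big(\sum_{m<n}u^m(z_m)\big)$ on $\prod_{m<n}M_m$ has
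completely bounded norm at most $1/4$.

\smallskip
Put $g_0:=0$, and suppose that $g:=g_{n-1}$ is known. There are arbitrarily large $r$ with
$\omega_r(g)<\e_0$, and for these (6.1) gives $|\tr(h_ru_r^g)|\ge r^2/80$. Choose $L$ with
$\omega(g)+1/L<\e_0$. Apply Lemma 4.2 to $u_r^g$ and $h_r$, with $nL$ in place of $n$, taking as
$y_\nu$ the images of the matrix units under $u^1,\dots,u^{n-1}$. Restrict the resulting operator
$u'$ to the $L$ diagonal $n\times n$ blocks of $M_{nL}$. The elements $\frac12(p+q)$ of these
restrictions add up to at most $1-g$. So $\omega$ takes a value at most $1/L$ on one of them. Let
$u^n$ be this restriction, and let $h^n$ be the compression of $h'$ to the same block. Then (a) and
(b) hold, and so does (c) if $\e$ in Lemma 4.2 is small enough.

By (b), the weak$^*$ convergent series $U((z_n)):=\sum_nu^n(z_n)$ defines an operator
$U:\prod_nM_n\to\M$ with $\|U\|_{cb}\le2$.

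We now pass to a subsequence, in the manner of Rosenthal's lemma~\cite{ro2}. If
$A_1,A_2,\dots\subseteq{\mathbb N}$ are disjoint, the restrictions of a bounded functional on
$\prod_nM_n$ to the subalgebras $\prod_{m\in A_l}M_m$ have summable norms. Hence, for a fixed $n$,
every infinite set of integers has an infinite subset $A$ such that the restriction of $h^nU$ to
$\prod_{m\in A}M_m$ has completely bounded norm at most $1/4$. Using this repeatedly, we choose
$n_1<n_2<\cdots$ so that, for every $l$, this bound holds for $n=n_l$ and
$A=\{n_{l+1},n_{l+2},\dots\}$.

Put ${\cal D}:=\prod_lM_{n_l}$, and define a morphism $V:X\to{\cal D}$ by $V(y):=(h^{n_l}(y))_l$.
By (a), (c) and the choice of the subsequence, the operator $VPU$ on ${\cal D}$ differs from the
identity by at most $1/2$ in the completely bounded norm. Thus ${\cal D}$ is a retract of $X$.

Finally, $\bb(l_2)$ is a retract of ${\cal D}$. To see this, send an operator to the sequence of its
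upper left $n_l\times n_l$ corners, and send a bounded sequence of matrices to its weak$^*$ limit
along a free ultrafilter. Both maps are completely contractive. $\Box$

\st{Corollary 6.1.} {\it In either setting, a retract $X$ of $\bb(l_2)$ is isomorphic to $\bb(l_2)$
if and only if $X^*$ fails property $(\alpha)$. In particular, a completely complemented subspace of
$\bb(l_2)$ that has a bounded surjection onto $\bb(l_2)$ is completely isomorphic to $\bb(l_2)$.}

\pf The spaces $\bb(l_2)$ and $l_\infty(\bb(l_2))$ are retracts of each other, and hence are
isomorphic. It remains to combine Theorem 1.5 with the decomposition principle. For the last
assertion, note that the adjoint of the surjection embeds $\N_\infty$ into $X^*$. $\Box$

\medskip
Property $(\alpha)$ passes to finite direct sums. So we get the following statement, which includes
Blower's theorem~\cite{blo}.

\st{Corollary 6.2.} {\it In either setting, if one of the spaces $\N_\infty$, $\K_0$, $\bb(l_2)$ is
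isomorphic to $Y\oplus Z$, then it is isomorphic to $Y$ or to $Z$.}

\st{Remark 6.3.} By Theorem 1.4, the separable projective quantum spaces that are free in neither
sense are exactly those that have property $(\alpha)$ and are not Hilbert--Schmidt spaces. We do not
know whether ${\cal R}$, ${\cal C}$ and ${\cal R}\oplus{\cal C}$ are, up to complete isomorphism,
the only such spaces.

\st{Remark 6.4.} In~\cite[Remark 3.6]{he} it is asked whether every extremely projective
\emph{normed} space is isometric to a space $l_1^0(\Lambda)$ of finitely supported functions. The
answer is negative. Let $e_n$ be the unit vectors of $l_1$, and put $t_n:=n!\sum_{k\ge n}e_k/k!$ and
$E:=l_1^0+\co t_1$. Then $\|t_n-e_n\|\le1/n$ and $e_n=t_n-t_{n+1}/(n+1)$. The operator that fixes
$e_n$ for $n<m$ and sends $e_n$ to $t_n$ for $n\ge m$ maps $l_1^0$ onto $E$, and differs from the
identity by at most $1/m$. Since $m$ is arbitrary, $E$ is extremely projective together with
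$l_1^0$. But the extreme points of the unit ball of $E$ are multiples of the vectors $e_n$, and so
they do not span $E$. Hence $E$ is not isometric to any $l_1^0(\Lambda)$.

\end{document}
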